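\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ta}{\bar a}
\newcommand{\tb}{\bar b}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\co}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cyclic averages and joint majorization]{Cyclic averages, doubly
stochastic maps and joint majorization in II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Argerami and Massey that a
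doubly stochastic map on a II$_1$ factor, where it acts between separable
abelian $C^*$-subalgebras, is a pointwise norm limit of convex combinations of
inner automorphisms. Each approximant is one unitary conjugation followed by an
average over a cyclic shift, and only the spectral theorem and the comparison
of projections are used. The eight equivalent descriptions of joint
majorization are then derived. The construction also bounds the number of
unitaries in terms of the accuracy and the number of operators alone.
\end{abstract}

\maketitle

\section{Introduction}

The theory of majorization for Hermitian matrices \cite{Ando} was carried over
to finite factors by Kamei \cite{Kamei}, and developed for self-adjoint and
normal operators by Hiai \cite{Hiai1,Hiai2}. Argerami and Massey \cite{AM}
extended it to commuting self-adjoint $n$-tuples in a II$_1$ factor. Their main
result, the \emph{local form} of doubly stochastic maps \cite[Theorem 3.6]{AM},
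says that between separable abelian subalgebras such a map can be approximated,
pointwise in norm, by convex combinations of inner automorphisms. It supplies
the hard implication in their characterization of joint majorization
\cite[Theorem 4.5]{AM}. The subject has since been pursued in connection with
Schur--Horn theorems \cite{KS1,MR}, in $C^*$-algebras \cite{HL,MS}, and for
noncommuting tuples of matrices, where convex combinations of inner
automorphisms no longer suffice \cite{KS2}. Our purpose is to give a short and
complete proof of these two theorems of \cite{AM}.

The original proof of the local form applies Birkhoff's theorem, and so it needs
partitions of the unity into projections of equal trace. Spectral partitions
seldom have this property. To get around this, the algebras are first enlarged
to separable diffuse ones, their elements are approximated by averages over
several partitions of equal trace, and the conditional expectations that appear
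are removed with Dixmier's theorem. The argument of Hu and Lin for normal
elements in $C^*$-algebras of tracial rank zero \cite[Sections 3 and 4]{HL} also
rests on Birkhoff's theorem, together with the correction of an almost doubly
stochastic matrix and the absorption of small corners. Another possible route is
to combine Dixmier's theorem with the approximate multivariable Schur--Horn
theorem of Massey and Ravichandran \cite[Theorem 7]{MR}.

We need none of these steps. We keep the spectral partitions as they are, round
the transition probabilities between them \emph{down} to multiples of $1/N$, and
realize the rounded matrix, up to an operator inequality, with one unitary and
one cyclic shift. A one-sided estimate is enough because all the maps involved
are unital, so the mass lost in rounding never has to be located or
redistributed.

Several ingredients are borrowed. The transition matrix occurs in
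\cite[Lemma 3.4]{AM} and, for unequal traces, in \cite[Section 2]{MR}. A
perturbation of coefficients serves a related purpose in \cite[Section 3]{KS1}.
Averaging over permutations of equivalent projections, or over the powers of a
unitary, is a familiar device in results of Dixmier type; see for instance
\cite{CFY} and \cite[Section 3]{HL}. What we contribute is their combination in
Lemma \ref{key}. The remaining implications about joint majorization follow
known lines, and are credited where they are proved.

Section \ref{prel} fixes notation and lists the standard facts we use. In
section \ref{local} we state the averaging lemma and deduce the local form from
it. Section \ref{joint} deals with joint majorization, and section \ref{tech}
contains the proof of the lemma.

\section{Preliminaries}\label{prel}

We fix a II$_1$ factor $\M$ with tracial state $\tau$; its $C^*$-subalgebras are
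taken to be unital. A \textbf{partition of the unity} is a finite family of
nonzero, mutually orthogonal projections with sum $1$. An \textbf{abelian
family} is a tuple $\ta=(a_h)_{h=1}^n$ of commuting self-adjoint elements of
$\M$. We write $\Ad u(x)=uxu^*$. A positive unital map preserves adjoints, and it
is contractive on self-adjoint elements, since it preserves the inequalities
$-\|x\|\le x\le\|x\|$.

\subsection{Comparison of projections}

Recall that a projection $p\in\M$ has subprojections of every trace in
$[0,\tau(p)]$, and that projections of equal trace are equivalent
\cite[Chapter 8]{KR}. We use this in the following form.

\begin{itemize}
\item[(C)] \emph{If $\{e_j\}$ and $\{f_j\}$ are finite orthogonal families of
projections with $\tau(e_j)\le\tau(f_j)$, then some unitary $u\in\M$ satisfies
$e_j\le uf_ju^*$ for all $j$, with equality whenever $\tau(e_j)=\tau(f_j)$.}
\end{itemize}

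Indeed, take projections $f_j'\le f_j$ with $\tau(f_j')=\tau(e_j)$, and add up
partial isometries carrying each $f_j'$ to $e_j$ and $1-\sum f_j'$ to
$1-\sum e_j$.

\subsection{Functional calculus for abelian families}

An abelian family $\ta$ has a compact joint spectrum $\sigma(\ta)\subset\RR^n$
and a Borel functional calculus $g\mapsto g(\ta)$. Its \textbf{joint spectral
distribution} is the probability measure $\mu_{\ta}(\Delta)=\tau(1_\Delta(\ta))$,
which is supported on $\sigma(\ta)$. The functional calculus gives a
$*$-isomorphism $\Lambda_{\ta}$ of $L^\infty(\mu_{\ta})$ onto the von Neumann
algebra $W^*(\ta)$ generated by $\ta$. It sends the coordinate function $\pi_h$
to $a_h$, and $\tau(g(\ta))=\int g\,d\mu_{\ta}$. We also have the usual
approximation by step functions.

\begin{itemize}
\item[(S)] \emph{If $(a_h)_{h=1}^n$ is an abelian family of contractions and
$K\in\NN$, there is a partition of the unity with at most $K^n$ members whose
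span contains self-adjoint contractions $x_h$ with $\|a_h-x_h\|\le1/K$,
$1\le h\le n$.}
\end{itemize}

To see this, cut $[-1,1]^n$ into $K^n$ disjoint Borel cubes of side $2/K$, take
their nonzero spectral projections, and replace $\pi_h$ on each cube by its value
at the center.

\section{Local approximation of doubly stochastic maps}\label{local}

Let $DS(\M)$ be the set of \textbf{doubly stochastic} maps, that is, of
positive, unital, trace preserving linear maps $\M\to\M$. It contains the convex
hull $\cD(\M)$ of the inner automorphisms. By a \textbf{cyclic average of length
$N$} we mean a map of the form
\[
\rho=\frac1N\sum_{k=1}^N\Ad(w^ku)\in\cD(\M),\qquad u,w\in\M\text{ unitary}.
\]
The next lemma is proved in section \ref{tech}, directly from the comparison of
projections. Note that it makes no assumption on the traces of the projections.

\begin{lemma}\label{key}
Let $T\in DS(\M)$, let $\{p_i\}_{i=1}^l$ and $\{q_j\}_{j=1}^m$ be partitions of
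the unity, and put $E(x)=\sum_i\frac{\tau(p_ix)}{\tau(p_i)}\,p_i$. For each
$N\in\NN$ there is a cyclic average $\rho$ of length $N$ such that
\[
\|ET(y)-\rho(y)\|\le\frac{2m}{N}\,\|y\|
\]
for every self-adjoint $y$ in the span of $q_1,\dots,q_m$.
\end{lemma}

\begin{proposition}\label{finite}
Let $T\in DS(\M)$, and let $(a_h)_{h=1}^n$ and $(b_h)_{h=1}^n$ be abelian
families of contractions with $T(b_h)=a_h$ for all $h$. For each $K\in\NN$ there
is a cyclic average $\rho$ of length $2K^{n+1}$ such that
$\|a_h-\rho(b_h)\|\le5/K$ for all $h$.
\end{proposition}

\begin{proof}
By (S) we get a partition $\{p_i\}$ with approximants $x_h$ of the $a_h$, and a
partition $\{q_j\}_{j=1}^m$, $m\le K^n$, with approximants $y_h$ of the $b_h$.
Take $E$ and $\rho$ from Lemma \ref{key}, with $N=2K^{n+1}$. Since $E(x_h)=x_h$
and $T(b_h)=a_h$,
\begin{align*}
a_h-\rho(b_h)={}&(a_h-x_h)+E(x_h-a_h)+ET(b_h-y_h)+\rho(y_h-b_h)\\
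&+(ET-\rho)(y_h).
\end{align*}
The maps $E$, $T$ and $\rho$ are positive and unital, so each of the first four
terms has norm at most $1/K$. The last has norm at most $2m/N\le1/K$.
\end{proof}

The length of $\rho$ thus depends only on $n$ and $K$. For a single self-adjoint
element of a $C^*$-algebra, bounds of this kind are studied in \cite{NRS} under
the name of uniform majorization. We now obtain the local form.

\begin{theorem}[{\cite[Theorem 3.6]{AM}}]\label{main}
Given $T\in DS(\M)$ and separable abelian $C^*$-subalgebras $\cA$ and $\cB$ of
$\M$, put $\cS=T^{-1}(\cA)\cap\cB$. There are maps $\rho_r\in\cD(\M)$,
$r\in\NN$, with
\[
\lim_{r\to\infty}\|T(b)-\rho_r(b)\|=0\qquad\text{for all }b\in\cS.
\]
\end{theorem}

\begin{proof}
Let $(b_h)_{h\in\NN}$ be a dense sequence in the set $\cS_1$ of self-adjoint
contractions of $\cS$. Both $(b_h)_{h=1}^r$ and $(T(b_h))_{h=1}^r$ are abelian
families of contractions, so Proposition \ref{finite} gives $\rho_r\in\cD(\M)$
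with $\|T(b_h)-\rho_r(b_h)\|\le5/r$ for $h\le r$. For $b\in\cS_1$ and $r\ge h$ we
then have
\[
\|T(b)-\rho_r(b)\|\le2\|b-b_h\|+5/r.
\]
Hence $\rho_r(b)\to T(b)$ for all $b\in\cS_1$. As $\cS$ is a subspace closed
under adjoints, it is spanned by $\cS_1$.
\end{proof}

\section{Characterizations of joint majorization}\label{joint}

We first recall from \cite{AM} the two order relations to be compared. Affine
functions on $\RR^n$ are understood to be real valued.

\begin{definition}
Let $\ta=(a_h)_{h=1}^n$ and $\tb=(b_h)_{h=1}^n$ be abelian families.
\begin{enumerate}
\item[(i)] A \textbf{doubly stochastic kernel} is a positive unital linear map
$\nu:L^\infty(\mu_{\tb})\to L^\infty(\mu_{\ta})$ that preserves the integrals of
indicator functions, and hence of all functions. The family $\ta$ is
\textbf{jointly majorized} by $\tb$, written $\ta\prec\tb$, if some such kernel
satisfies $\nu(\pi_h)=\pi_h$ for all $h$.
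\item[(ii)] We write $\mu_{\ta}\prec\mu_{\tb}$ if to each decomposition
$\mu_{\ta}=\sum_{j=1}^m\mu_j$ into positive Borel measures there corresponds
another, $\mu_{\tb}=\sum_{j=1}^m\mu_j'$, with
$\int\ell\,d\mu_j'=\int\ell\,d\mu_j$ for all $j$ and all affine $\ell$.
\end{enumerate}
\end{definition}

The convex hull of the joint unitary orbit of $\tb$ is the bounded set
\[
\co\U_\M(\tb)=\{(\rho(b_h))_{h=1}^n:\ \rho\in\cD(\M)\}.
\]
Its closures are taken in $\M^n$, with coordinatewise convergence.

\begin{theorem}[{\cite[Theorem 4.5]{AM}}]\label{equiv}
For abelian families $\ta=(a_h)_{h=1}^n$ and $\tb=(b_h)_{h=1}^n$ in $\M$, each of
the conditions below implies all the others.
\begin{enumerate}
\item $\ta\prec\tb$.
\item $\ta$ lies in the norm closure of $\co\U_\M(\tb)$.
\item $\ta$ lies in the $L^1$ closure of $\co\U_\M(\tb)$.
\item $\ta$ lies in the weak operator closure of $\co\U_\M(\tb)$.
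\item $\mu_{\ta}\prec\mu_{\tb}$.
\item Some completely positive $T\in DS(\M)$ satisfies $T(b_h)=a_h$ for all $h$.
\item Some $T\in DS(\M)$ satisfies $T(b_h)=a_h$ for all $h$.
\item $\tau(f(\ta))\le\tau(f(\tb))$ for all continuous convex $f:\RR^n\to\RR$.
\end{enumerate}
\end{theorem}

We shall go once around a cycle through the eight conditions. Three of the steps
are set apart as lemmas. The first is the usual proof of Jensen's inequality by
affine minorants.

\begin{lemma}\label{jensen}
Condition \textup{(4)} implies condition \textup{(8)}.
\end{lemma}

\begin{proof}
On the compact set $\sigma(\ta)\cup\sigma(\tb)$, a convex $f:\RR^n\to\RR$ is a
uniform limit of finite maxima of its supporting affine functions. So we may
assume $f=\max_{j\le m}\ell_j$ with $\ell_j$ affine. Choose a Borel partition
$\{\Delta_j\}$ of $\RR^n$ with $f=\ell_j$ on $\Delta_j$, and let
$p_j=1_{\Delta_j}(\ta)$. If $\bar c=(\rho(b_h))_h$ with $\rho\in\cD(\M)$, then
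$\ell_j(\bar c)=\rho(\ell_j(\tb))\le\rho(f(\tb))$; note that an affine function
can be evaluated at any tuple. Therefore
\[
\sum_j\tau(p_j\,\ell_j(\bar c))\le\sum_j\tau(p_j\,\rho(f(\tb)))=\tau(f(\tb)).
\]
As a function of $\bar c$, the left side is weak operator continuous on bounded
sets, and at $\bar c=\ta$ it equals $\tau(f(\ta))$.
\end{proof}

The second lemma is part of the Cartier--Fell--Meyer theorem \cite{CFM},
\cite[I.3.2]{Alf}. We include the classical separation argument, which here
takes place in finite dimensions.

\begin{lemma}\label{separation}
Condition \textup{(8)} implies condition \textup{(5)}.
\end{lemma}

\begin{proof}
Let $\mu_{\ta}=\sum_{j=1}^m\mu_j$. Let $V$ be the finite dimensional space of
$m$-tuples $\ell=(\ell_j)$ of affine functions, and let $G$ be the weak$^*$
compact convex set of all $g=(g_j)\in L^\infty(\mu_{\tb})^m$ with $g_j\ge0$ and
$\sum_jg_j=1$. Define $\varphi,\varphi_g\in V^*$ by
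\[
\varphi(\ell)=\sum_j\int\ell_j\,d\mu_j,\qquad
\varphi_g(\ell)=\sum_j\int\ell_j\,g_j\,d\mu_{\tb}.
\]
Given $\ell\in V$, put $f=\max_j\ell_j$ and $g=(1_{\Delta_j})_j\in G$, with
$\Delta_j$ as in the previous proof. Then
\[
\varphi(\ell)\le\int f\,d\mu_{\ta}\le\int f\,d\mu_{\tb}=\varphi_g(\ell).
\]
So no $\ell$ strictly separates $\varphi$ from the compact convex set
$\{\varphi_g:g\in G\}$. Thus $\varphi=\varphi_g$ for some $g\in G$, and we take
$d\mu_j'=g_j\,d\mu_{\tb}$.
\end{proof}

The third uses the same discrete kernels as \cite[Section 4]{AM}.

\begin{lemma}\label{kernel}
Condition \textup{(5)} implies condition \textup{(1)}.
\end{lemma}

\begin{proof}
For $r\in\NN$, partition $\sigma(\ta)$ into finitely many Borel sets $\Delta_j$
of diameter at most $1/r$, and discard the $\mu_{\ta}$-null ones. Let $\mu_j$ be
the restriction of $\mu_{\ta}$ to $\Delta_j$, let $\mu_j'\le\mu_{\tb}$ be the
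measures given by (5), and set
\[
\nu_r(g)=\sum_j\frac{\int g\,d\mu_j'}{\mu_{\ta}(\Delta_j)}\,1_{\Delta_j},
\qquad g\in L^\infty(\mu_{\tb}).
\]
This is a contractive doubly stochastic kernel, because $\mu_j'$ has mass
$\mu_{\ta}(\Delta_j)$ and $\sum_j\mu_j'=\mu_{\tb}$. On $\Delta_j$ the function
$\nu_r(\pi_h)$ equals the $\mu_{\ta}$-mean of $\pi_h$ over $\Delta_j$, so
$\|\nu_r(\pi_h)-\pi_h\|_\infty\le1/r$. Let $\nu(g)$ be the weak$^*$ limit of
$\nu_r(g)$ along a fixed free ultrafilter on $\NN$. Then $\nu$ is linear,
positive and unital, preserves integrals, and satisfies $\nu(\pi_h)=\pi_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Assume (1), with kernel $\nu$. Following \cite[Proposition 4.3]{AM}, put
$T=\Lambda_{\ta}\circ\nu\circ\Lambda_{\tb}^{-1}\circ P$, where $P$ is the trace
preserving conditional expectation onto $W^*(\tb)$. Then $T\in DS(\M)$ and
$T(b_h)=a_h$. Conditional expectations and positive maps between abelian
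$C^*$-algebras are completely positive, so (6) holds. Clearly
(6)$\Rightarrow$(7), and (7)$\Rightarrow$(2) is Proposition \ref{finite} after
scaling. We have (2)$\Rightarrow$(3) because $\|x\|_1\le\|x\|$. We have
(3)$\Rightarrow$(4) because $\|x\|_2^2\le\|x\|\,\|x\|_1$ and $\|\cdot\|_2$ induces
the strong operator topology on bounded sets. Lemmas \ref{jensen},
\ref{separation} and \ref{kernel} close the cycle with
(4)$\Rightarrow$(8)$\Rightarrow$(5)$\Rightarrow$(1).
\end{proof}

\section{The averaging lemma}\label{tech}

It remains to construct the cyclic averages used in section \ref{local}.

\begin{proof}[Proof of Lemma \ref{key}]
Put $d_{ij}=\tau(p_i\,T(q_j))/\tau(p_i)$, so that $ET(q_j)=\sum_id_{ij}\,p_i$.
Since $T$ is positive, unital and trace preserving,
\[
d_{ij}\ge0,\qquad\sum_jd_{ij}=1,\qquad\sum_id_{ij}\,\tau(p_i)=\tau(q_j).
\]

Cut each $p_i$ into $N$ mutually orthogonal projections $e_{i,k}$,
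$k\in\ZZ/N\ZZ$, of trace $\tau(p_i)/N$; we call them the pieces of $p_i$. By (C)
there is a unitary $w$ with $we_{i,k}w^*=e_{i,k+1}$ for all $i$ and $k$. The map
$W=\frac1N\sum_{k=1}^N\Ad(w^k)$ sends every piece of $p_i$ to $p_i/N$.

As $\sum_j\lfloor Nd_{ij}\rfloor\le N$, we can give the label $j$ to exactly
$\lfloor Nd_{ij}\rfloor$ pieces of $p_i$, for all $i$ and $j$, without labelling
any piece twice. Let $r_j$ be the sum of all the pieces labelled $j$. The
projections $r_j$ are mutually orthogonal, and
\[
\tau(r_j)=\sum_i\frac{\lfloor Nd_{ij}\rfloor}{N}\,\tau(p_i)\le\tau(q_j).
\]
By (C) there is a unitary $u$ with $r_j\le uq_ju^*$ for all $j$. Then
$\rho=W\circ\Ad u$ is a cyclic average of length $N$, and
\[
\rho(q_j)\ \ge\ W(r_j)=\sum_i\frac{\lfloor Nd_{ij}\rfloor}{N}\,p_i
\ \ge\ ET(q_j)-\frac1N,\qquad1\le j\le m.
\]

Finally, let $y=\sum_j\beta_jq_j$ with $\beta_j$ real, so that
$0\le\beta_j+\|y\|\le2\|y\|$. Since $(ET-\rho)(1)=0$,
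\[
(ET-\rho)(y)=\sum_{j=1}^m(\beta_j+\|y\|)\,(ET-\rho)(q_j)\le\frac{2m}{N}\,\|y\|.
\]
The same inequality holds for $-y$, and the lemma follows.
\end{proof}

\end{document}
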